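\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbf{T}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{remark}[equation]{Remark}

\numberwithin{equation}{section}

\title[Free Talagrand Inequality from a Single Estimate]{The Free Talagrand Inequality and the Equilibrium Measure from a Single Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the free Talagrand inequality for a strongly convex potential, with the sharp constant and no smoothness assumption. We bound the distance between two arbitrary nondecreasing functions in terms of their energies. This one estimate gives the existence of the equilibrium measure, its uniqueness and the inequality, with no input from potential theory or optimal transport. The argument also applies on the circle.
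\end{abstract}

\maketitle

\section{Introduction}

Talagrand's inequality \cite{T} bounds the squared Wasserstein distance from a probability measure to the standard Gaussian by twice the relative entropy. In its free counterpart, entropy is replaced by the energy
\begin{equation}\label{E}
E^{Q}(\mu)=\int Q(x)\,\mu(dx)-\iint\log|x-y|\,\mu(dx)\mu(dy).
\end{equation}
If $Q(x)-\rho x^{2}$ is convex on $\R$ for some $\rho>0$, then $E^{Q}$ has a unique minimizer $\mu_{Q}$ among probability measures, called the equilibrium measure, and
\begin{equation}\label{main}
\rho\,W_{2}(\mu,\mu_{Q})^{2}\le E^{Q}(\mu)-E^{Q}(\mu_{Q}).
\end{equation}

The case $Q(x)=x^{2}/2$ is due to Biane and Voiculescu \cite{BV}. Hiai, Petz and Ueda \cite{HPU} obtained \eqref{main} and its analogue on the circle from random matrices. Ledoux \cite{L} derived \eqref{main} from a free Brunn--Minkowski inequality.

The simplest proofs we know are those of Popescu \cite{P} and of Ledoux and Popescu \cite{LP}. Both take the existence of $\mu_{Q}$ from potential theory, and both use that $\mu_{Q}$ has no atoms to get a monotone transport map from $\mu_{Q}$ to $\mu$. In \cite{P} one then checks that the energy is finite and convex along the resulting interpolation, and concludes with a lemma on convex functions. In \cite{LP} one assumes $Q\in C^{2}$ and uses the Euler--Lagrange equation of $\mu_{Q}$, which involves a principal value integral and the regularity of $\mu_{Q}$.

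The aim of this note is to show that nothing has to be known about $\mu_{Q}$ in advance. With $I^{Q}=\inf E^{Q}$, we prove directly that any two measures of finite energy satisfy
\begin{equation}\label{two}
\sqrt{\rho}\,W_{2}(\mu,\nu)\le\sqrt{E^{Q}(\mu)-I^{Q}}+\sqrt{E^{Q}(\nu)-I^{Q}}.
\end{equation}
If both measures run through a minimizing sequence, \eqref{two} says that the sequence is Cauchy, and this produces $\mu_{Q}$. If only $\nu$ does, the limit of \eqref{two} is \eqref{main}. The existence theorem, the discussion of atoms, the transport map, the separate finiteness checks and the Euler--Lagrange equation all drop out. The only theorems we use are Fatou's lemma and the completeness of $L^{2}$.

The simplification lies in these omissions, and we claim no new convexity principle. Convexity along monotone interpolations is McCann's displacement convexity \cite{M}. Blower \cite{B} observed that in dimension one the kernel need only be convex on a half-line. The same fact underlies \cite{P,LP}, as well as the gradient flow treatments \cite{CFP,CL}. That strong convexity makes minimizing sequences Cauchy is the classical argument for the projection theorem in Hilbert space. Its metric version, along with quadratic growth away from the minimizer, can be found in \cite[Section 2.4]{AGS}. We prove everything we need from these sources.

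Section~\ref{line} contains the proof of \eqref{main}, the main theorem of \cite{P}. Section~\ref{circle} treats the companion theorem on the circle.

\section{Talagrand Inequality on the Line}\label{line}

We regard measurable functions on $(0,1)$ as random variables under Lebesgue measure, and write $\|\cdot\|$ for the norm of $L^{2}(0,1)$. By definition, $W_{2}(\mu,\nu)^{2}$ is the infimum of $\iint|x-y|^{2}\,\pi(dx,dy)$ over probability measures $\pi$ with marginals $\mu$ and $\nu$. Hence
\begin{equation}\label{W}
W_{2}(\mu,\nu)\le\|X-Y\|\quad\text{whenever $X$ has law $\mu$ and $Y$ has law $\nu$.}
\end{equation}
Every probability measure on $\R$ is the law of a nondecreasing function. Indeed, if $F$ is its distribution function, then the quantile function $X(u)=\inf\{x:F(x)\ge u\}$ satisfies $X(u)\le x$ exactly when $u\le F(x)$.

Fix $\rho>0$ and $Q:\R\to\R$ with $Q(x)-\rho x^{2}$ convex. A finite convex function is continuous and lies above an affine function, and $\log|x-y|\le|x|+|y|$. So, for some constant $C$,
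\begin{equation}\label{k}
k(x,y):=\frac{Q(x)+Q(y)}{2}-\log|x-y|\ \ge\ \frac{\rho}{4}(x^{2}+y^{2})-C,
\end{equation}
and $k:\R^{2}\to(-\infty,\infty]$ is continuous. As usual, $E^{Q}(\mu)$ is understood as $\iint k\,d\mu\,d\mu$, which is always defined and agrees with \eqref{E} whenever \eqref{E} makes sense. Its infimum $I^{Q}$ over probability measures is finite, by \eqref{k} and because the uniform law on $[0,1]$ has finite energy.

For any measurable $X$, with law $\mu$, set
\begin{equation}\label{D}
D(X):=E^{Q}(\mu)-I^{Q}=\int_{0}^{1}\!\!\int_{0}^{1}k(X(u),X(v))\,du\,dv-I^{Q}\ \ge\ 0.
\end{equation}
By \eqref{k}, $D(X)<\infty$ implies $X\in L^{2}$. The following is \eqref{two}, stated for functions.

\begin{lemma}\label{key}
If $X$ and $Y$ are nondecreasing and $D(X),D(Y)<\infty$, then
\begin{equation}\label{pair}
\sqrt{\rho}\,\|X-Y\|\le\sqrt{D(X)}+\sqrt{D(Y)}.
\end{equation}
\end{lemma}

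\begin{proof}
Let $0<t<1$ and $Z=(1-t)X+tY$. The convexity of $Q(x)-\rho x^{2}$ says that
\begin{equation}\label{a}
Q(Z)+\rho\,t(1-t)(X-Y)^{2}\le(1-t)Q(X)+tQ(Y).
\end{equation}
The increments of $X$ and $Y$ never have opposite signs, so
\begin{equation}\label{b}
|Z(u)-Z(v)|=(1-t)|X(u)-X(v)|+t|Y(u)-Y(v)|.
\end{equation}
Apply the convex function $-\log$ to \eqref{b}, add the average of \eqref{a} at $u$ and at $v$, and integrate in $u$ and $v$, which is legitimate as $k$ is bounded below. This gives
\[
D(Z)+\rho\,t(1-t)\|X-Y\|^{2}\le(1-t)D(X)+tD(Y).
\]
Since $D(Z)\ge0$, we conclude that
\[
\rho\,\|X-Y\|^{2}\le\inf_{0<t<1}\left(\frac{D(X)}{t}+\frac{D(Y)}{1-t}\right)=\left(\sqrt{D(X)}+\sqrt{D(Y)}\right)^{2}.\qedhere
\]
\end{proof}

\begin{theorem}\label{TQ}
Suppose that $Q:\R\to\R$, $\rho>0$ and $Q(x)-\rho x^{2}$ is convex. Then exactly one probability measure $\mu_{Q}$ on $\R$ has energy $I^{Q}$, and every probability measure $\mu$ on $\R$ satisfies
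\begin{equation}\label{T}
\rho\,W_{2}(\mu,\mu_{Q})^{2}\le E^{Q}(\mu)-I^{Q}.
\end{equation}
\end{theorem}

\begin{proof}
Choose nondecreasing $Y_{n}$ with $D(Y_{n})\le1/n$. By \eqref{pair} they form a Cauchy sequence in $L^{2}$. After passing to a subsequence, they converge to some $Y$ both in $L^{2}$ and almost everywhere. Since $k$ is continuous and bounded below, Fatou's lemma in \eqref{D} gives $D(Y)=0$. Thus the law $\mu_{Q}$ of $Y$ is a minimizer.

Inequality \eqref{T} is trivial if $E^{Q}(\mu)=\infty$. Otherwise take a nondecreasing $X$ with law $\mu$, apply \eqref{pair} to $X$ and $Y_{n}$, and let $n\to\infty$:
\[
\rho\,\|X-Y\|^{2}\le D(X)=E^{Q}(\mu)-I^{Q}.
\]
By \eqref{W} this proves \eqref{T}. If $\mu$ is a minimizer, it also gives $X=Y$ almost everywhere, so $\mu=\mu_{Q}$.
\end{proof}

\begin{remark}
The proof is unchanged if $-\log$ is replaced by a continuous convex function $w:[0,\infty)\to(-\infty,\infty]$ that is finite on $(0,\infty)$, provided some probability measure has finite energy. Such a $w$ lies above an affine function, so the lower bound in \eqref{k} persists. This covers $w(r)=r^{-s}$ for $0<s<1$.
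\end{remark}

For $Q(x)=x^{2}/2$ it is classical that the minimizer is the semicircular law $\sigma$, with density $\frac{1}{2\pi}\sqrt{4-x^{2}}$ on $[-2,2]$, and that $I^{Q}=3/4$ (see \cite[Section IV.5]{ST}). With this identification, Theorem~\ref{TQ} becomes the inequality of \cite{BV}.

\begin{corollary}
For $Q(x)=x^{2}/2$ and every probability measure $\mu$ on $\R$,
\[
\tfrac12\,W_{2}(\mu,\sigma)^{2}\le E^{Q}(\mu)-\tfrac34.
\]
\end{corollary}

\section{Talagrand Inequality on the Circle}\label{circle}

For probability measures on the unit circle $\T$, define $E^{Q}$ by \eqref{E} and let $I^{Q}$ be its infimum. We compute $W_{2}$ with the arc length distance. The theorem below then holds for the smaller chordal distance as well.

Two ideas here come from \cite{P}: lifting the measures to $\R$ with equal means (see also \cite{P2}), and extracting the constant $1/4$ from the second derivative of the kernel. We produce the lifts by shifting a periodically extended quantile function, a device used in \cite{DSS}. This centers every measure at $0$, so the lift of one measure does not depend on the other.

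\begin{theorem}
Suppose that $Q:\T\to\R$, $\rho>-1/4$ and $Q(e^{ix})-\rho x^{2}$ is convex on $\R$. Then exactly one probability measure $\nu_{Q}$ on $\T$ has energy $I^{Q}$, and every probability measure $\nu$ on $\T$ satisfies
\[
(\rho+1/4)\,W_{2}(\nu,\nu_{Q})^{2}\le E^{Q}(\nu)-I^{Q}.
\]
\end{theorem}

\begin{proof}
Put $q(x)=Q(e^{ix})$ and $k(x,y)=\frac12(q(x)+q(y))-\log|e^{ix}-e^{iy}|$. Again $k:\R^{2}\to(-\infty,\infty]$ is continuous and bounded below. The uniform measure has finite energy, so $I^{Q}$ is finite. Define $D(X)$ by the double integral expression in \eqref{D}. Then $D(X)=E^{Q}(\nu)-I^{Q}\ge0$, where $\nu$ is the law of $e^{iX}$.

Call $X:(0,1)\to\R$ a \emph{centered lift} of $\nu$ if $e^{iX}$ has law $\nu$ and $X$ is nondecreasing, has oscillation at most $2\pi$ and has mean $0$. Every $\nu$ has one. To see this, let $G$ be the quantile function of the argument, taken in $[0,2\pi)$, under $\nu$. Extend it to a nondecreasing function on $\R$ by $G(0)=0$ and $G(u+1)=G(u)+2\pi$. Both $e^{iG(u)}$ and $G(u)-2\pi u$ have period $1$. So for $X(u)=G(u+c)$ the law of $e^{iX}$ is $\nu$, the oscillation is at most $2\pi$, and the mean is $\int_{0}^{1}G+2\pi c$. A suitable $c$ makes the mean $0$.

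Let $X$ and $Y$ be centered lifts of two measures of finite energy. Set $h=X-Y$ and $Z=(1-t)X+tY$, where $0<t<1$. For $|x-y|\le2\pi$ we have $-\log|e^{ix}-e^{iy}|=w(|x-y|)$, where $w(0)=w(2\pi)=\infty$ and
\[
w(r)=-\log\bigl(2\sin(r/2)\bigr),\qquad w''(r)=\frac{1}{4\sin^{2}(r/2)}\ge\frac14\qquad(0<r<2\pi).
\]
Thus $w(r)-r^{2}/8$ is convex on $[0,2\pi]$, and \eqref{b} gives
\begin{multline*}
w(|Z(u)-Z(v)|)+\frac{t(1-t)}{8}\,(h(u)-h(v))^{2}\\
\le(1-t)\,w(|X(u)-X(v)|)+t\,w(|Y(u)-Y(v)|).
\end{multline*}
Because $h$ has mean $0$, the integral of $(h(u)-h(v))^{2}$ over the unit square is $2\|h\|^{2}$. Inequality \eqref{a} holds with $q$ in place of $Q$, whatever the sign of $\rho$. Adding its average at $u$ and at $v$ and integrating, we get
\[
D(Z)+(\rho+1/4)\,t(1-t)\|h\|^{2}\le(1-t)D(X)+tD(Y).
\]
As in Lemma~\ref{key}, it follows that
\[
\sqrt{\rho+1/4}\;\|X-Y\|\le\sqrt{D(X)}+\sqrt{D(Y)}.
\]

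Centered lifts $Y_{n}$ with $D(Y_{n})\le1/n$ are therefore Cauchy in $L^{2}$. By Fatou's lemma along an almost everywhere convergent subsequence, their limit $Y_{\infty}$ has $D(Y_{\infty})=0$. So the law $\nu_{Q}$ of $e^{iY_{\infty}}$ is a minimizer. If $\nu$ has finite energy and $X$ is a centered lift of $\nu$, then the last display for $X$ and $Y_{n}$ yields in the limit
\[
(\rho+1/4)\,\|X-Y_{\infty}\|^{2}\le E^{Q}(\nu)-I^{Q}.
\]
This gives uniqueness of the minimizer. It also gives the stated inequality, because the arc length distance between $e^{ix}$ and $e^{iy}$ is at most $|x-y|$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, Birkh\"auser, Basel, 2005.

\bibitem{BV} P. Biane and D. Voiculescu, \emph{A free probability analogue of the Wasserstein metric on the trace-state space}, Geom. Funct. Anal. \textbf{11} (2001), 1125--1138.

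\bibitem{B} G. Blower, \emph{Displacement convexity for the generalized orthogonal ensemble}, J. Stat. Phys. \textbf{116} (2004), 1359--1387.

\bibitem{CFP} J. A. Carrillo, L. C. F. Ferreira and J. C. Precioso, \emph{A mass-transportation approach to a one dimensional fluid mechanics model with nonlocal velocity}, Adv. Math. \textbf{231} (2012), 306--327; arXiv:1110.6513.

\bibitem{CL} L.-P. Chaintron and D. Lacker, \emph{Geodesic convexity and strengthened functional inequalities in submanifolds of Wasserstein space}, arXiv:2508.13698.

\bibitem{DSS} J. Delon, J. Salomon and A. Sobolevskii, \emph{Fast transport optimization for Monge costs on the circle}, SIAM J. Appl. Math. \textbf{70} (2010), 2239--2258; arXiv:0902.3527.

\bibitem{HPU} F. Hiai, D. Petz and Y. Ueda, \emph{Free transportation cost inequalities via random matrix approximation}, Probab. Theory Related Fields \textbf{130} (2004), 199--221.

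\bibitem{L} M. Ledoux, \emph{A (one-dimensional) free Brunn--Minkowski inequality}, C. R. Math. Acad. Sci. Paris \textbf{340} (2005), 301--304.

\bibitem{LP} M. Ledoux and I. Popescu, \emph{Mass transportation proofs of free functional inequalities, and free Poincar\'e inequalities}, J. Funct. Anal. \textbf{257} (2009), 1175--1221; arXiv:0903.3761.

\bibitem{M} R. J. McCann, \emph{A convexity principle for interacting gases}, Adv. Math. \textbf{128} (1997), 153--179.

\bibitem{P} I. Popescu, \emph{Talagrand inequality for the semicircular law and energy of the eigenvalues of beta ensembles}, Math. Res. Lett. \textbf{14} (2007), 1023--1032; arXiv:math/0610826.

\bibitem{P2} I. Popescu, \emph{Free functional inequalities on the circle}, arXiv:1511.05274.

\bibitem{ST} E. B. Saff and V. Totik, \emph{Logarithmic Potentials with External Fields}, Springer, Berlin, 1997.

\bibitem{T} M. Talagrand, \emph{Transportation cost for Gaussian and other product measures}, Geom. Funct. Anal. \textbf{6} (1996), 587--600.

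\end{thebibliography}

\end{document}
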